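\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\rt}{\mathrm{t}}
\newcommand{\hs}{\widehat{\sigma}_2}

\title{History estimation in random recursive trees:\\
A short proof of the Jordan-2 tail bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\"aumler, Briend and Jorritsma proposed to estimate the arrival times in a
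uniform random recursive tree by ranking its vertices by Jordan-2 centrality.
They proved that this ranking overestimates an arrival time by a factor $S$ with
probability of order $(1+\log S)/S^2$, and underestimates it by a factor $S$
with probability of order $1/S^2$. We give a short, self-contained proof of their
theorem in its full range of parameters. The main step is an exponential moment
bound for the number of vertices of large centrality, which follows from one
decomposition at the root and the inequality $e^{b-1}\le 1$ for $b\le 1$. The
other steps use only elementary counting.
\end{abstract}

\section{Introduction and main results}

A randomly grown network retains traces of the order in which its vertices
arrived, and the aim of network archaeology is to read them. For uniform random
recursive trees, Bubeck, Devroye and Lugosi \cite{BDL} showed that a bounded
number of the most central vertices contains the root with any prescribed
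probability below one. The optimal size of such a set was determined in
\cite{AFKLT}, and the rank of the root under several classical centralities was
studied in \cite{CDL}. Briend, Giraud, Lugosi and Sulem \cite{BGLS} used the
ranking by Jordan centrality to estimate all arrival times at once, measuring
its quality by a global risk.

\smallskip
B\"aumler, Briend and Jorritsma \cite{BBJ} then considered the error made at a
single vertex. They introduced the Jordan-2 centrality, and their main theorem
gives the order of both tails of the relative error of the resulting ranking,
uniformly in the vertex and in the size of the tree. To our knowledge, theirs is
the only proof so far.

\medskip
\noindent\textbf{Our contribution.\ }
We give a simpler proof of that theorem. As in \cite{BBJ}, there is a local
part, on the centrality of one vertex, and a global part, on the number of
vertices whose centrality exceeds a threshold. Both become much shorter.
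\begin{itemize}[itemsep=0pt,leftmargin=*]
\item[-] \emph{Global part.} The hardest step in \cite{BBJ} is to show that few
vertices have large centrality. It uses a splitting construction on the
Ulam--Harris tree, two exploration couplings and a sum over dyadic scales. We
replace all of this by one induction (Lemma~\ref{lem:moment}), which also
improves the error term $\exp(-t^{1/4})$ of \cite[Lemma~2.10]{BBJ} to
$\exp(-t)$. The opposite estimate becomes a union bound.
\item[-] \emph{Local part.} We write the Jordan-2 centrality as a maximum over a
neighborhood (Lemma~\ref{lem:det}). This removes the case analysis of
\cite[Lemma~2.4]{BBJ}. Counting lattice points and taking a conditional first
moment then replace the arguments based on negative association.
\end{itemize}
No result of \cite{BBJ}, or of the other papers cited, is used in the proof.

\subsection{The model: uniform random recursive trees}

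Write $[n]=\{1,\dots,n\}$. Choose $\pa(u)$ uniformly from $[u-1]$, independently
for $u\ge2$. The \emph{random recursive tree} (RRT) $T_n$ has vertex set $[n]$,
root $1$, and edges $\{u,\pa(u)\}$ for $2\le u\le n$. It is uniform among the
$(n-1)!$ \emph{recursive} trees on $[n]$, those whose labels increase away from
the root. The \emph{fringe tree} of $u$ consists of $u$ and its descendants, and
$\Fr_n(u)$ denotes its size. A recursive tree on another set of integers is
identified with its order-preserving relabeling.

\subsection{Jordan and Jordan-2 centrality}

\begin{definition}[\cite{BBJ}]
Let $v$ be a vertex of a tree $\rt$ with at least two vertices. Delete one edge
$\{v,w\}$ so as to make the component of $v$ as small as possible. The size of
this component is the \emph{Jordan centrality} $\phi_\rt(v)$, and the
\emph{Jordan-2 centrality} is
\[
\phi^{(2)}_\rt(v):=\phi_\rt(v)\cdot\max\{\phi_\rt(v),\phi_\rt(w)\}.
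\]
\end{definition}

By Lemma~\ref{lem:det} below, this value is the same for every minimizing $w$.
For $\rt=T_n$ we write $\phi_n$ and $\phi_n^{(2)}$. The estimate $\hs(v)$ is the
position of $v$ when the vertices of $T_n$ are listed by decreasing
$\phi_n^{(2)}$, with ties broken at random.

\subsection{Main results}

\begin{theorem}[Tails of the Jordan-2 ordering; {\cite[Theorem 1.3]{BBJ}}]
\label{thm:main}
There are constants $C,c',\delta>0$, and for each $\eps>0$ a constant
$c=c(\eps)>0$, such that for all $n\ge1$ and $v\in[n]$,
\begin{align}
\p\big(\hs(v)\ge Sv\big)&\le C\,\frac{1+\log S}{S^2}
 &&\text{for all } S\ge1, \label{eq:over-ub}\\
\p\big(\hs(v)\ge Sv\big)&\ge c\,\frac{1+\log S}{S^2}
 &&\text{for } 1\le S\le c\,(n/v)^{1-\eps}, \label{eq:over-lb}\\
\p\big(\hs(v)\le v/S\big)&\le \frac{C}{S^2}
 &&\text{for all } S\ge1, \label{eq:under-ub}\\
\p\big(\hs(v)\le v/S\big)&\ge \frac{c'}{S^2}
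 &&\text{for } 1\le S\le \delta\sqrt v. \label{eq:under-lb}
\end{align}
\end{theorem}

In \cite[Theorem 1.3]{BBJ} the last two bounds are stated for $v\le n/4$. We do
not need that restriction.

\medskip
\noindent\textbf{Comparison with earlier arguments.\ }
Several ideas below come from \cite{BBJ}. These are the division into local and
global events, the comparison of $\phi_n^{(2)}$ with products of fringe-tree
sizes, the removal of the fringe tree of $v$, and the treatment of very small
ranks through $\phi_n^{(2)}(v)\le n\Fr_n(v)$. So are the two scenarios behind
the lower bounds: a parent with no earlier child, and a parent that arrived
early. Cutting $T_n$ along the edges of $T_m$ is a standard device, used for root
finding in \cite{BDL} and called witnessed fringe trees in \cite{BBJ}.
Lemma~\ref{lem:moment} combines two classical tools, both reproved here. One is
Watterson's formula for the factorial moments of the cycle counts of a random
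permutation, see \cite{ABT}. The other is the fixed-point argument for the
convergence of the tree function $y=ze^y$ at $z=1/e$; see \cite{FS} for this
function.

\medskip
\noindent\textbf{Organisation.\ }
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.
Appendix~\ref{sec:appendix} contains one P\'olya urn computation.

\section{Performance of the Jordan-2 ordering}\label{sec:proof}

For $n\le2$ the theorem holds as soon as $C\ge4$ and $c,\delta<1/2$, so we
assume $n\ge3$.

\medskip
\noindent\textbf{Outline.\ }
We put the centrality on the scale of arrival times by setting
\[
Y(v):=\frac{n}{\sqrt{\phi_n^{(2)}(v)}}\ \in[1,n].
\]
Thus $\hs$ lists the vertices by increasing $Y$. Section~\ref{sec:local} finds
the tails of $Y(v)/v$. Section~\ref{sec:global} shows that $\hs(v)$ and $Y(v)$
have the same tails, up to a constant factor in the argument and an
exponentially small error. Sections~\ref{sec:upper} and~\ref{sec:lower} combine
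these facts.

\subsection{The centrality of a fixed vertex}\label{sec:local}

We begin with a description of $\phi^{(2)}$ that does not refer to a minimizing
edge.

\begin{lemma}[Deterministic bounds]\label{lem:det}
For every vertex $v$ of a tree $\rt$ with at least two vertices,
\begin{equation}\label{eq:max}
\phi^{(2)}_\rt(v)=\phi_\rt(v)\cdot\max\{\phi_\rt(u):u=v\text{ or }u\sim v\}.
\end{equation}
Root $\rt$ at any vertex, and let $F(u)$ be the size of the subtree of $u$. Then
$\phi_\rt(v)\le F(v)$, and if $v$ has parent $p$, then
\begin{equation}\label{eq:product}
\phi^{(2)}_\rt(v)\le F(v)F(p).
\end{equation}
\end{lemma}

\begin{proof}
Let $\{v,w\}$ be a minimizing edge and let $u\ne w$ be a neighbor of $v$. The
component of $u$ after deleting $\{u,v\}$ lies inside the component of $v$ after
deleting $\{v,w\}$. So $\phi_\rt(u)\le\phi_\rt(v)$, which proves \eqref{eq:max}.
The bound $\phi_\rt(u)\le F(u)$ is trivial at the root, and elsewhere follows by
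deleting the edge to the parent. It gives \eqref{eq:product}, because
$F(u)\le F(p)$ for every $u$ in \eqref{eq:max}.
\end{proof}

To \emph{cut $T_n$ at time $m\in[n]$} is to delete the edges of $T_m$. This
leaves $m$ \emph{pieces}, one containing each $u\in[m]$, whose sizes we denote
by $G_u$. Note that $G_m=\Fr_n(m)$. Deleting from $T_n$ an edge at $u\in[m]$
leaves in the component of $u$ either its own piece or all the other pieces.
Hence
\begin{equation}\label{eq:piece}
\phi_n(u)\ge\min\{G_u,\,n-G_u\},\qquad u\in[m].
\end{equation}
The next lemma is proved in Appendix~\ref{sec:appendix}.

\begin{lemma}[Piece sizes]\label{lem:pieces}
Let $1\le m\le n$. The vector $(G_1,\dots,G_m)$ is independent of $T_m$ and
uniform among the vectors of positive integers with sum $n$. In particular it is
exchangeable, and $\E[G_u]=n/m$. Moreover:
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
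\item For $k<m$, the vector $(G_1,\dots,G_k)$ takes each value with probability
at most $(m/n)^k$. Hence $\p(G_1,\dots,G_k\le y)\le(ym/n)^k$ for $y>0$.
\item If $m\ge3$ and $a,b\le n/(4m)$ are positive integers, then
$\p(G_1=a,G_2=b)\ge\frac1{14}(m/n)^2$.
\item For $y>0$, we have $\p(\Fr_n(m)\ge y)\le e^{1-ym/(2n)}$.
\end{enumerate}
\end{lemma}

\subsubsection{Small centrality}

\begin{lemma}\label{lem:small}
For all $v\in[n]$ and $S\ge1$,
\[
\frac1{112\,S^2}\,\log\frac{\min\{S,\,n/(Sv)\}}{24}
\ \le\ \p\big(Y(v)>Sv\big)\ \le\ 81\,\frac{1+\log S}{S^2}.
\]
\end{lemma}

\begin{proof}
Cut at time $m=\max\{v,3\}$ and put $x=n/(Sv)$. The event in question is
$\{\phi_n^{(2)}(v)<x^2\}$.

\smallskip
\noindent\emph{Upper bound.}
As a function of $T_m$, choose a path $w_1w_2w_3$ in $T_m$ that contains $v$.
Let $g\le g'$ be the two smallest of $G_{w_1},G_{w_2},G_{w_3}$. By
\eqref{eq:piece}, $\phi_n(v)\ge g$. Whichever edge at $w_2$ is deleted, the
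component of $w_2$ keeps two of the three pieces, so $\phi_n(w_2)\ge g'$. Since
$w_2$ is $v$ or a neighbor of $v$, \eqref{eq:max} gives
$\phi_n^{(2)}(v)\ge gg'$. By a union bound over the three pairs,
\begin{equation}\label{eq:three}
\p\big(Y(v)>Sv\big)\le3\,\p\big(G_1G_2\le x^2\big).
\end{equation}
We may assume $S\ge3$. Put $L=n/m$ and $s=(x/L)^2$, so that
$S^{-2}\le s\le9S^{-2}\le1$. If $G_1G_2\le sL^2$ and one factor exceeds $L$,
then the other is at most $sL$. By Lemma~\ref{lem:pieces}(a), this has
probability at most $2s$. Otherwise $(G_1,G_2)$ is a lattice point of the region
$\{(a,b)\in(0,L]^2:ab\le sL^2\}$. The number of such points is at most the area
$sL^2(1+\log(1/s))$, and each has probability at most $L^{-2}$. So
\eqref{eq:three} is at most $3s(3+\log(1/s))\le81(1+\log S)/S^2$.

\smallskip
\noindent\emph{Lower bound.}
We may assume $\min\{S,x\}>24$. Let $\mathcal E$ be the event that, in $T_m$,
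the vertex $v$ has a single neighbor $p$, and $p$ has degree two. Then
$\p(\mathcal E)\ge1/2$. For $v\le2$ this is clear, since $T_3$ is a path. For
$v\ge3$ it suffices that $\pa(v)$ has no child in $T_{v-1}$, which has
probability $\frac1{v-1}\sum_{i=2}^{v-1}\frac{i-1}{v-2}=\frac12$. On
$\mathcal E$, root $T_n$ at the other neighbor of $p$ in $T_m$. Then
\eqref{eq:product} reads $\phi_n^{(2)}(v)\le G_v(G_v+G_p)$.

Put $b_\ast=\min\{x^2/2,\,n/(4m)\}$. For each integer $b\in[x,b_\ast]$ there are
at least $x^2/(4b)$ positive integers $a\le x^2/(2b)$. Each of them satisfies
$a<b$, and hence $a(a+b)<x^2$. Since the piece sizes are independent of $T_m$,
Lemma~\ref{lem:pieces}(b) gives
\[
\p\big(Y(v)>Sv\big)\ge\frac12\cdot\frac1{14}\Big(\frac mn\Big)^2
\sum_{x\le b\le b_\ast}\frac{x^2}{4b}
\ge\frac1{112\,S^2}\log\frac{b_\ast}{2x}.
\]
Finally, $b_\ast/(2x)=\min\{x/4,\,Sv/(8m)\}\ge\min\{x,S\}/24$.
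\end{proof}

\subsubsection{Large centrality}

\begin{lemma}\label{lem:large}
For all $v\in[n]$ and $t>0$,
\[
\p\big(Y(v)\le t\big)\le\min\big\{44\,(t/v)^2,\ e^{1-v/(2t^2)}\big\}.
\]
If $8\sqrt v\le t\le v$, then also $\p(Y(v)\le t)\ge(t/v)^2/256$.
\end{lemma}

\begin{proof}
Put $x=n/t$ and $k=\Fr_n(v)$. The event in question is
$\{\phi_n^{(2)}(v)\ge x^2\}$. Since $\phi_n^{(2)}(v)\le nk$, the exponential
bound follows from Lemma~\ref{lem:pieces}(c). For $v=1$ the other claims are
trivial, as $Y\ge1$. So let $v\ge2$, let $p=\pa(v)$, and let $T'$ be the tree
left after removing the fringe tree of $v$. Given the label set of that fringe
tree, $T_n$ is specified by free choices of a recursive tree on this set, a
recursive tree $T'$ on its complement, and $p\in[v-1]$. Therefore, given $k$,
the tree $T'$ is an RRT of size $n-k$, and $p$ is uniform on $[v-1]$ and
independent of $T'$. Relabeling $T'$ does not change the labels in $[v-1]$.

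\smallskip
\noindent\emph{Upper bound.}
Let $F'$ be the size of the fringe tree of $p$ in $T'$. By \eqref{eq:product},
$\phi_n^{(2)}(v)\le k^2+kF'$. Lemma~\ref{lem:pieces}(c), applied to $T'$, gives
for $y>0$
\[
\p(F'\ge y\mid k)\le\frac1{v-1}\sum_{u\ge1}e^{1-yu/(2n)}\le\frac{4en}{vy}.
\]
Take $y=x^2/(2k)$ and use $\E[k]=n/v$. With Lemma~\ref{lem:pieces}(c) for $k$,
and $e^{-z}\le z^{-2}$ for $z>0$, we get
\[
\p\big(Y(v)\le t\big)\le\p\Big(k^2\ge\frac{x^2}2\Big)+\p\Big(kF'\ge\frac{x^2}2\Big)
\le e^{1-v/(\sqrt8\,t)}+\frac{8en\,\E[k]}{vx^2}\le16e\,\frac{t^2}{v^2}.
\]

\smallskip
\noindent\emph{Lower bound.}
Here $v\ge64$, and $m=\lfloor t^2/(32v)\rfloor$ lies in $[2,v-1]$. We require
three things in turn.
\begin{enumerate}[itemsep=0pt]
\item We require $n/(4v)\le k\le n/2$. By Lemma~\ref{lem:pieces}(a) and Markov's
inequality, this has probability at least $1-1/4-2/v\ge1/2$. Then
$\phi_n(v)\ge k\ge n/(4v)$ by \eqref{eq:piece}.
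\item We require $p\le m$, which has conditional probability at least $m/v$.
\item Cut $T'$ at time $m$ and fix $q\in[m]\setminus\{p\}$. We require the
pieces of $p$ and $q$ to have size at least $(n-k)/(4m)$. By
Lemma~\ref{lem:pieces}(a), this has conditional probability at least $1/2$. Then
$\phi_{T'}(p)\ge n/(8m)$ by \eqref{eq:piece}.
\end{enumerate}
Restoring the fringe tree of $v$ cannot decrease the Jordan centrality of $p$.
So, by \eqref{eq:max}, we have $\phi_n^{(2)}(v)\ge n^2/(32vm)\ge x^2$ with
probability at least $m/(4v)\ge t^2/(256v^2)$.
\end{proof}

\subsection{From centrality to rank}\label{sec:global}

Set $K=64$. The following proposition handles the global events for all four
inequalities.

\begin{proposition}[Rank versus centrality]\label{prop:transfer}
For all $v\in[n]$ and all real $r\ge1$,
\begin{gather}
\p\big(Y(v)>Kr\big)-e^{-r}\ \le\ \p\big(\hs(v)\ge r\big)
\ \le\ \p\big(Y(v)>r/K\big)+e^{-r/K},\label{eq:transfer-up}\\
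\p\big(Y(v)\le r/K\big)-e^{-r/K}\ \le\ \p\big(\hs(v)\le r\big)
\ \le\ \p\big(Y(v)\le Kr\big)+e^{-r}.\label{eq:transfer-down}
\end{gather}
\end{proposition}

It rests on the next lemma. The reason for the lemma is a cancellation. A vertex
with fringe size $k\ge x$ has about $\log(k/x)$ children with fringe size in
$[x^2/k,x)$, and they contribute a factor $O(k/x)$ to the expectation of $2^N$,
where $N$ is the count defined below. But a given vertex has on average at most
$1/k$ children of fringe size $k$. What remains is a weight $O(1/x)$ that does
not depend on $k$, so there is no need to separate scales.

\begin{lemma}[Exponential moment]\label{lem:moment}
Fix a real $x>0$. For $k\ge1$ let
\[
N_k:=\big|\big\{u\in[k]\setminus\{1\}:\Fr_k(u)\,\Fr_k(\pa(u))\ge x^2\big\}\big|,
\qquad M_k:=\E\big[2^{N_k}\big].
\]
Then $M_n\le e^{17n/x}$ for all $n\ge x$.
\end{lemma}

\begin{proof}
Note that $M_j=1$ for $j<x$. Fix $k\ge x$. Given their label sets, the fringe
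trees of the children of the root of $T_k$ are independent RRTs. One of size $j$
contributes to $N_k$ a copy of $N_j$, plus one if $jk\ge x^2$. Hence
\[
M_k=\E\prod_{u:\,\pa(u)=1}\big(1+a(\Fr_k(u))\big),\qquad
a(j):=\begin{cases}
0,&j<x^2/k,\\
1,&x^2/k\le j<x,\\
2M_j-1,&j\ge x.
\end{cases}
\]
Let $j_1,\dots,j_d\ge1$ with $h:=k-1-\sum_ij_i\ge0$. The expected number of
ordered $d$-tuples of distinct children of the root with fringe sizes
$j_1,\dots,j_d$ is
\[
\frac1{(k-1)!}\cdot\frac{(k-1)!}{j_1!\cdots j_d!\,h!}\cdot
(j_1-1)!\cdots(j_d-1)!\,h!=\frac1{j_1\cdots j_d}.
\]
Indeed, we choose the $d$ label sets, a recursive tree on each, and a recursive
tree on the other $h+1$ labels. Expanding the product, and writing $[z^i]$ for
the coefficient of $z^i$, we obtain
\[
M_k=\sum_{d\ge0}\frac1{d!}\sum_{j_1+\dots+j_d<k}\ \prod_{i=1}^d\frac{a(j_i)}{j_i}
=\sum_{i<k}[z^i]\exp\Big(\sum_{j<k}\frac{a(j)}{j}z^j\Big).
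\]
All coefficients here are nonnegative. So the terms with $j<x$ multiply the
right-hand side by at most $\exp\big(\sum_{x^2/k\le j<x}1/j\big)\le ek/x$. In
terms of the polynomials
\[
B_\ell(z):=\sum_{x\le j<\ell}\frac{2M_j}{j}\,z^j,
\]
we have shown that
\begin{equation}\label{eq:recursion}
\frac{M_k}{k}\le\frac ex\sum_{i<k}[z^i]\,e^{B_\ell(z)},\qquad x\le k\le\ell.
\end{equation}
Let $\rho=x/(x+2e^2)$. Multiply \eqref{eq:recursion} by $2\rho^k$ and sum over
$x\le k\le\ell$. As $\sum_{k>i}\rho^k=\rho^i\,x/(2e^2)$, we get
\[
B_{\ell+1}(\rho)\le\frac{2e}x\cdot\frac{x}{2e^2}\,e^{B_\ell(\rho)}
=e^{B_\ell(\rho)-1}.
\]
Since $B_1=0$, induction gives $B_\ell(\rho)\le1$ for all $\ell$. Now put
$t=n/x\ge1$ and use \eqref{eq:recursion} with $k=\ell=n$:
\[
M_n\le et\,\rho^{-n}e^{B_n(\rho)}\le e^2t\,(1+2e^2/x)^n
\le e^{2t}e^{2e^2t}\le e^{17t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
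All four inequalities follow from the two bounds
\begin{equation}\label{eq:two}
\p\big(Y(v)\le r/K,\ \hs(v)\ge r\big)\le e^{-r/K},\qquad
\p\big(Y(v)>Kr,\ \hs(v)\le r\big)\le e^{-r}.
\end{equation}
For the first, put $t=r/K$ and $x=n/t$. We may assume $t\ge1$, as $Y\ge1$. On
the event, at least $r$ vertices have Jordan-2 centrality at least $x^2$. By
\eqref{eq:product}, $N_n\ge r-1\ge63t$. By Lemma~\ref{lem:moment} and Markov's
inequality, this has probability at most $2^{-63t}e^{17t}\le e^{-t}$.

For the second, we may assume $Kr<n$, as $Y\le n$. Put $k=\lfloor r\rfloor$ and
$y=n/(Kr)$, and cut at time $2k$. By Lemma~\ref{lem:pieces}(a), the probability
that some $k$ pieces all have size at most $y$ is at most
\[
\binom{2k}{k}\Big(\frac{2ky}{n}\Big)^k\le(8/K)^k=8^{-k}\le e^{-r}.
\]
Otherwise at least $k+1$ pieces are larger than $y$, and at most one of them is
larger than $n/2$. By \eqref{eq:piece}, at least $k$ vertices $u$ then have
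$\phi_n(u)>y$, and hence $Y(u)<Kr$. If $Y(v)>Kr$, they are all ranked before
$v$, so $\hs(v)\ge k+1>r$.
\end{proof}

\subsection{Upper tail}\label{sec:upper}

\begin{proof}[Proof of \eqref{eq:over-ub}]
We may assume $S\ge K$. By \eqref{eq:transfer-up} with $r=Sv$ and
Lemma~\ref{lem:small},
\[
\p\big(\hs(v)\ge Sv\big)\le81K^2\,\frac{1+\log S}{S^2}+e^{-S/K}
\le82K^2\,\frac{1+\log S}{S^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:over-lb}]
For $\eps\ge1$ the range of $S$ is empty if $c<1$, so let $\eps<1$. If
$1\le S\le(n/v)^{1-\eps}$, then $n/v\ge S^{1+\eps}$, and so
$\min\{KS,\,n/(KSv)\}\ge S^\eps/K$. By \eqref{eq:transfer-up} and
Lemma~\ref{lem:small},
\[
\p\big(\hs(v)\ge Sv\big)\ge\frac{\eps\log S-\log(24K)}{112K^2S^2}-e^{-S}.
\]
There are $c_0\in(0,1)$ and $S_0\ge3$, depending only on $\eps$, such that the
right-hand side is at least $c_0(1+\log S)/S^2$ for $S\ge S_0$. Take
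$c=c_0/S_0^2$. If $1\le S\le c(n/v)^{1-\eps}$ and $S<S_0$, then
$S_0\le(n/v)^{1-\eps}$, and
\[
\p\big(\hs(v)\ge Sv\big)\ge\p\big(\hs(v)\ge S_0v\big)\ge c\ge c\,\frac{1+\log S}{S^2}.
\qedhere
\]
\end{proof}

\subsection{Lower tail}\label{sec:lower}

\begin{proof}[Proof of \eqref{eq:under-ub}]
We may assume $S\le v$, since otherwise the event is empty. Apply
\eqref{eq:transfer-down} with $r=\max\{v/S,\,v^{1/4}\}$. In
Lemma~\ref{lem:large}, use the first upper bound if $r=v/S$, and the second if
$r=v^{1/4}$. In either case,
\[
\p\big(\hs(v)\le v/S\big)\le\frac{44K^2}{S^2}+e^{1-\sqrt v/(2K^2)}+e^{-v^{1/4}}.
\]
The last two terms are $O(v^{-2})$, and hence $O(S^{-2})$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:under-lb}]
Take $\delta=1/(8K)$. Let $1\le S\le\delta\sqrt v$ and $t=v/(KS)$. Then
$8\sqrt v\le t\le v$ and $t\ge64KS$. By \eqref{eq:transfer-down} with $r=v/S$,
Lemma~\ref{lem:large} and $e^{-t}\le t^{-2}$,
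\[
\p\big(\hs(v)\le v/S\big)\ge\frac1{256K^2S^2}-\frac1{(64KS)^2}
\ge\frac1{512K^2S^2}.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\appendix

\section{Distribution of the piece sizes}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:pieces}]
Condition on $T_m$. Each later vertex joins a piece with probability
proportional to its current size. Fix positive integers $g_1,\dots,g_m$ with sum
$n$. There are $(n-m)!/\prod_u(g_u-1)!$ sequences of choices of pieces that lead
to these sizes, and each has probability
$\frac{(m-1)!}{(n-1)!}\prod_u(g_u-1)!$. The product is $1/\binom{n-1}{m-1}$,
which proves uniformity and independence. Below, a binomial coefficient with
negative upper entry is zero.

\smallskip
(a) Counting the ways to complete $g_1,\dots,g_k\ge1$ gives
\begin{equation}\label{eq:pmf}
\p(G_1=g_1,\dots,G_k=g_k)
=\binom{n-1-g_1-\dots-g_k}{m-1-k}\Big/\binom{n-1}{m-1}.
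\end{equation}
This is largest when all $g_i=1$, where it equals
$\prod_{i=1}^k\frac{m-i}{n-i}\le(m/n)^k$.

\smallskip
(b) The assumptions force $m\le n/4$. For $k=2$, \eqref{eq:pmf} equals
\[
\frac{(m-1)(m-2)}{(n-1)(n-2)}\prod_{i=3}^{m-1}\Big(1-\frac{a+b-2}{n-i}\Big)
\ge\frac29\Big(\frac mn\Big)^2\Big(1-m\cdot\frac{n/(2m)}{3n/4}\Big)
=\frac2{27}\Big(\frac mn\Big)^2.
\]

\smallskip
(c) The case $m=1$ is clear. For $m\ge2$ and $g=\lceil y\rceil-1$,
\[
\p(G_m\ge y)=\binom{n-1-g}{m-1}\Big/\binom{n-1}{m-1}
\le e^{-g(m-1)/n}\le e^{1-ym/(2n)}.\qedhere
\]
\end{proof}

\end{document}
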